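# Deflating at Infinity: The Value-1 Problem for One-Counter Stochastic Games Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-counter simple stochastic game, Maximizer may be able to reach her target with probability arbitrarily close to 1 although she cannot reach it almost surely. Whether this value-1 property is decidable has been open since 2010. We prove that it is, for two-player games with zero tests, and we compute the set of all configurations of value 1. The proof extends *deflating*, a technique that makes value iteration on finite games converge from above, to infinite end components. Such a component has infinitely many exits, whose effects vanish as the counter grows. We show that exponential polynomials suffice to control all these exits at once, and that the existence of a suitable one is decidable.

## 1 Introduction

**One-counter stochastic games** (OC-SSGs) [BBE10] are turn-based games of Maximizer, Minimizer and chance on a finite control graph with one unbounded counter. Without players they are the quasi-birth-death processes of queueing theory [EWY10]. With one player they are one-counter Markov decision processes (OC-MDPs) [BBEKW10], which include solvency games [BKSV08]. A basic objective is *selective termination*: Maximizer wants to reach counter value 0 in a designated control state.

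**The value-1 problem** asks whether she can do so with probability arbitrarily close to 1. In finite games this is the same as winning almost surely, and it depends only on the graph. Both facts fail in the presence of a counter (Section 3). Almost-sure winning is decidable for OC-MDPs [BBEKW10], and its decidability for games was announced in [BBE10]. Decidability of value 1 was left open in [BBEKW10], even without Minimizer. The problem is PSPACE-hard [GL10], and we know of no published upper bound.

**Deflating.** To refute value 1 we need an upper bound on a least fixpoint. In finite games, iteration from above gets stuck in end components, where states justify one another's inflated bounds. Kelmendi, Křetínský, Krämer and Weininger [KKKW18] resolved this by *deflating*. They find a set in which Minimizer can keep the play unless Maximizer takes an exit, and they lower the bound on the whole set to that of her best exit. Their completeness proof examines the set where an extremal gap is attained and shows that it can be deflated. We use both the operation and this way of proving it complete.

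**Deflating at infinity.** With a counter, the extremum may be attained only as the counter tends to infinity. The set to be deflated is then infinite. Its exits return to it with probability tending to 1, but Maximizer can repeat them, so exponentially small gains and losses decide the outcome. We therefore deflate to a constant plus a vanishing, signed correction. The main difficulty is to show that the correction can be given a finite description. Minimizer's presence rules out linear programming arguments, since the sum of two supersolutions need not be a supersolution.

**Our contribution** is the following.

- We prove that the value-1 problem for OC-SSGs is decidable, even with zero tests, and that the set of configurations of value 1 is effectively ultimately periodic (Theorem 2).
- We give a deflating rule for infinite end components that is sound, complete and effective.
- We prove a regularization theorem (Theorem 1). It replaces an arbitrary vanishing supersolution of the Bellman inequalities by an exponential polynomial with compatible signs.

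**Related work.** For termination in *any* control state, value 1 is in NP ∩ coNP [BBE10] and the value can be approximated [BBEK13]. These results use the monotonicity of the value in the counter, which selective termination lacks. Exact thresholds are Positivity-hard already for OC-MDPs [PB24], and optimal strategies can be aperiodic [BKSV08, GLMOW26]. Decidability is known for restricted classes of strategies [AMNR25]. With a stack in place of the counter, qualitative termination is undecidable [EY05].

Several of our tools are classical. Laurent expansions of optimal values go back to [Bla62, Vei69], and growth of the form $n^k\rho^n$ in multiplicative dynamic programming is studied in [Zij84]. Such orders are compared for unary weighted automata in [CKMP20]. Repeating an attempt whose risk is negligible against its chance of success is the mechanism of limit-sure winning in concurrent games [AHK07].

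**Organization of the paper.** Section 2 fixes notation and Section 3 illustrates the difficulty. Section 4 develops the algorithm and Section 5 concludes. Proofs that are omitted or sketched in the body appear in full in the appendix.

## 2 Preliminaries

### 2.1 Basic definitions

**Definition 1 (OC-SSG).** An *OC-SSG* consists of

- a set $Q$ of $d$ control states, partitioned into Maximizer's, Minimizer's and random states;
- *positive rules* in $Q\times\{-1,0,1\}\times Q$ and *zero rules* in $Q\times\{0,1\}\times Q$, with at least one of each kind for every state;
- for every random state, a positive rational distribution on its positive rules and one on its zero rules;
- a set $Q_F\subseteq Q$.

A *configuration* is a pair $(q,n)\in Q\times\mathbb N$, and $n$ is its *level*. A rule $(q,\delta,q')$ leads from $(q,n)$ to the *successor* $(q',n+\delta)$. Zero rules apply at level 0 and positive rules elsewhere. The *targets* are $Q_F\times\{0\}$. The *value* $V(c)$ is the supremum over Maximizer's strategies of the infimum over Minimizer's strategies of the probability of reaching a target from $c$. If all zero rules are self-loops, the game is decided when the counter first hits 0.

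For a real function $u$ on configurations, $\mathcal Bu(c)$ is the maximum, minimum or expectation of $u$ over the successors of $c$, according to the owner of $c$. The value is the least function into $[0,1]$ that equals 1 on targets and satisfies $V\ge\mathcal BV$ elsewhere, and it satisfies these inequalities with equality [BBKO11].

A set $X$ of non-target configurations is a *trap modulo $Y$* if Maximizer's and random configurations in $X$ have all successors in $X\cup Y$, and Minimizer's configurations in $X$ have some successor in $X\cup Y$. Traps play the role of the end components of [KKKW18].

### 2.2 Upper bounds and limits

The following form of deflating does not require finiteness.

**Lemma 1.** Let $u$ map configurations to $[0,1]$ and equal 1 on targets. If $u(c)\ge\mathcal B\min(u,V)(c)$ whenever $u(c)<1$, then $V\le u$.

*Proof.* Let $v=\min(u,V)$. Outside the targets, both $u$ and $V$ are at least $\mathcal Bv$. Hence $v\ge\mathcal Bv$ there, and so $V\le v$. ∎

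Put $L=(3^d)!$. The *class* of $(q,n)$ is $(q,n\bmod L)$. The positive rules turn the classes into a finite game graph.

**Lemma 2.** (a) Along each class, $V$ converges to a limit $V_\infty$. (b) For $n\ge L$, we have $V(q,n)=1$ if and only if $V(q,n+L)=1$.

The proof is in Appendix A.1. Let $H^*$ be the set of classes with $V_\infty<1$. By Lemma 2, $V$ is bounded away from 1 on the configurations of level at least $L$ whose class is in $H^*$.

A set $H$ of classes is *saturated* if it contains every Maximizer's class with all successors in $H$, and every other class with some successor in $H$. Since $V_\infty$ satisfies the Bellman equations of the finite graph, $H^*$ is saturated.

## 3 Example

Maximizer's state $w$ has the positive rules $(w,+1,w)$, $(w,-1,w)$ and $(w,0,t)$. The random state $t$ moves to $a$ or $b$ with equal probability. With probability $\alpha$, state $a$ decrements the counter and stays in $a$, and otherwise it returns to $w$. State $b$ does the same with probability $\beta$. Here $0<\alpha,\beta<1$, all zero rules are self-loops, and $Q_F=\{a\}$.

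Maximizer never wins almost surely from $w$, since every visit to $t$ risks ending in $(b,0)$. The configurations $(w,n)$ with $n\ge1$ have a common value $\theta$, and
$$V(a,n)=\theta+\alpha^n(1-\theta),\qquad V(b,n)=\theta-\beta^n\theta .$$
They can be deflated to $\theta$ exactly when no exit improves on $\theta$, that is, when $\alpha^n(1-\theta)\le\beta^n\theta$ for all $n\ge 1$. So their value is 1 if and only if $\alpha>\beta$. For $\alpha\le\beta$, the reason why all exits are harmless is captured by the correction
$$h(a,n)=\alpha^n,\qquad h(b,n)=-\beta^n,\qquad h(w,n)=h(t,n)=0 .$$

Exponential rates alone do not suffice. Let $\alpha=\beta$ and give $w$ a further exit to a random state $s$. With probability $\alpha$, state $s$ decrements and stays in $s$. Otherwise it moves to $a$ or $w$ with equal probability. Then
$$V(s,n)=\theta+\alpha^n\Big(\tfrac{(1-\alpha)(1-\theta)}2\,n-\theta\Big).$$
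For each fixed $n$ this exit is harmless when $\theta$ is close to 1. For each fixed $\theta<1$, however, it is profitable at large $n$, so the value of $w$ becomes 1. Gains and losses of the same order can thus accumulate and change the sign of the correction.

In general both players also make choices inside the exits, and these choices may depend on the counter aperiodically.

## 4 Deciding Value 1

Section 4.1 shows that finite traps determine the configurations of value 1 once $H^*$ is known. Sections 4.2 and 4.3 show how to enlarge any proper saturated subset of $H^*$. Section 4.4 gives the algorithm.

### 4.1 Deflating finite traps

**Definition 2 (Bad configurations).** Let $H$ be a set of classes. A set $W$ of configurations is a *candidate* for $H$ if

1. it contains all successors of its non-target random and Minimizer's configurations;
2. it contains no configuration of level at least $L$ whose class is in $H$;
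3. it contains no non-empty finite trap modulo the complement of $W$.

$\mathsf{Bad}(H)$ is the set of configurations that lie in no candidate.

**Lemma 3.**

(a) If $H\subseteq H^*$, then $V<1$ on $\mathsf{Bad}(H)$.

(b) Let $u$ be a real function with $u\ge0$ on targets, $u\ge\mathcal Bu$ elsewhere, and $\liminf u\ge0$ along every class outside $H$. Then $u\ge0$ outside $\mathsf{Bad}(H)$.

In particular, $\mathsf{Bad}(H^*)=\{V<1\}$.

*Proof.* (a) We show that $\{V=1\}$ is a candidate. Conditions 1 and 2 are clear. Suppose it contains a non-empty finite trap $X$ modulo $\{V<1\}$. Choose $\theta\in[0,1)$ above $V$ on those finitely many successors of $X$ where $V<1$. Lemma 1, with $u=\theta$ on $X$ and $u=1$ elsewhere, gives $V\le\theta$ on $X$. This is a contradiction.

(b) Suppose $u$ takes a negative value on a candidate $W$. By condition 2 and the assumption on limits, $u$ attains its minimum over $W$ on a non-empty finite set $X$, which contains no target. By $u\ge\mathcal Bu$ and condition 1, $X$ is a trap modulo the complement of $W$. This contradicts condition 3.

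For the last claim, apply (b) to $V-1$. ∎

### 4.2 Regular corrections

We now isolate the behaviour at high levels. *Eventually* means for all sufficiently large $n$.

A *system* is a finite set $S$ of *maximizing*, *minimizing* and *averaging* states. Each state has a finite non-empty set of rules $(q,\delta,q')$ with $\delta\in\{-1,0,1\}$, where $q'$ may lie outside $S$. The rules of an averaging state carry positive weights of sum at most 1. The state is *leaky* if the weights of its rules into $S$ sum to less than 1.

We consider real functions $f$ on *positions* $(q,n)$. They are defined for large $n$ and taken to be 0 outside $S$. Let $Tf(q,n)$ be the maximum, minimum or weighted sum of $f(q',n+\delta)$ over the rules of $q$. We call $f$ a *supersolution* if eventually $f\ge Tf$, a *subsolution* if eventually $f\le Tf$, and *vanishing* if it tends to 0.

An *order* is a function $n^k\rho^n$ with *rate* $\rho\in(0,1)$ and *degree* $k\in\mathbb N$, or the zero function, which has rate 0. Orders are compared by growth. Note that $o'<o$ implies $o'=O(o/n)$.

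**Definition 3 (Regular near-supersolution).** A function is *regular* if $h(q,n)=\rho_q^{\,n}p_q(n)$ with $0<\rho_q<1$ and real polynomials $p_q$. Each state then has the order of $|h(q,\cdot)|$. We write $S^-,S^0,S^+$ for the states where $h$ is eventually negative, zero and positive.

A regular $h$ is a *near-supersolution* if it becomes a supersolution after omitting, at averaging states, some rules that lead to states of strictly smaller rate.

The omitted terms can be absorbed by bending $h$. For $0<\eta<1$, the function $\varphi(x)=x-|x|^{1+\eta}$ is increasing and concave near 0. Suppose that weights $p_i$ have sum at most $p\in(0,1]$, that $\sum p_ix_i\le y$, and that $y$ and the $x_i$ are close to 0. Jensen's inequality, with the missing weight placed at 0, gives
$$\sum p_i\varphi(x_i)\le p\,\varphi(y/p)=\varphi(y)-(p^{-\eta}-1)|y|^{1+\eta}.\tag{1}$$

**Lemma 4.** If $h$ is a regular near-supersolution, then $\varphi\circ h$ is a supersolution for all small $\eta$.

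*Proof.* Use monotonicity of $\varphi$ at maximizing and minimizing states. Use (1) with $p=1$ at averaging states where nothing is omitted. At the remaining states, (1) applies with $p<1$ and leaves a slack of $\Omega(|h|^{1+\eta})$. For small $\eta$, this exceeds the omitted terms. ∎

**Theorem 1 (Regularization).** Let $C$ be a system whose rules all stay in $C$ and which has no leaky state. Let $e$ be a vanishing supersolution, and let $N_0,D_0\subseteq C$ be disjoint. Assume:

- (H1) Eventually $e\ge0$ outside $N_0$ and $e>0$ on $D_0$.
- (H2) No averaging state outside $N_0$ has a successor in $N_0$.
- (H3) No non-empty $X\subseteq N_0$ contains all successors of its maximizing and averaging states and some successor of each of its minimizing states.

Then there is a regular near-supersolution $h$, of degree less than $2|C|$, such that

- $C^-\subseteq N_0$ and $D_0\subseteq C^+$;
- eventually $e>0$ on $C^+$;
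- no averaging state of $C^0$ has a successor in $C^+$.

*Proof (sketch).* We grow a set $D$ on which $e$ is eventually positive. The gains on $D$ have a least possible order, and the losses outside $D$ have a greatest possible order. Both are read off the poles of rational functions.

If gains outweigh losses at an averaging state, that state joins $D$. If they have the same order, the losses at that state are damped by a constant factor, which may lower their order. This accounts for the state $s$ of Section 3. When nothing changes any more, $h$ is the gains minus a large multiple of the losses. See Appendices A.2–A.4. ∎

### 4.3 Deflating at infinity

The signs of a correction may need a longer period than $L$. The *fine class* of $(q,n)$ is $(q,n\bmod L^2)$. We say that a fine class is in $H$ if the class containing it is.

**Definition 4 (Certificate).** A *certificate over $H$* consists of a non-empty set $C$ of fine classes outside $H$, a regular function $h$ on $C$, and a set $Z$ of configurations, such that:

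- (C1) Every member of $C$ has a successor in $C$. Random members have all successors in $C$, and Maximizer's members have all successors in $C\cup H$. We view $C$, with the rules that stay in $C$, as a system.
- (C2) $h$ is a near-supersolution of degree less than $2|C|$.
- (C3) $Z$ is a trap modulo $\mathsf{Bad}(H)$.
- (C4) At all sufficiently high levels, the configurations in $C^-$ belong to $\mathsf{Bad}(H)$, those in $C^0$ belong to $Z\cup\mathsf{Bad}(H)$, and those of $Z$ lie in $C^0$.

For $\alpha\le\beta$, the first game of Section 3 has a certificate over $\emptyset$, given by the displayed $h$ and $Z=\{w\}\times\mathbb N$.

**Lemma 5 (Soundness).** If $H\subseteq H^*$ and $(C,h,Z)$ is a certificate over $H$, then $V_\infty<1$ on $C$.

*Proof.* Let $k=\varphi\circ h$ be the supersolution of Lemma 4. Evaluate it at a configuration by taking the fine class and the level. Choose $n_0\ge L$ such that, from level $n_0$ on, (C4) and the supersolution inequalities hold and $k$ has its eventual signs.

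By Lemmas 2 and 3(a), there is $\varepsilon\in(0,1)$ such that $V\le1-\varepsilon$ on $\mathsf{Bad}(H)$ up to level $n_0+1$, and on $H$ from level $L$ on. Choose $\mu>0$ with $\mu|k|\le\varepsilon/2$ from level $n_0$ on. Then choose $\theta\in[1-\varepsilon/2,1)$ with $\theta+\mu k\ge1$ on $C^+$ at level $n_0$. Define
$$u=\begin{cases}\min(1,\theta+\mu k)&\text{on }C\text{ above level }n_0,\\ \theta&\text{on }Z\text{ up to level }n_0,\\ 1&\text{elsewhere,}\end{cases}$$
and let $v=\min(u,V)$. We verify the hypothesis of Lemma 1.

*On $Z$ up to level $n_0$.* We have $v\le\theta$ on $Z\cup\mathsf{Bad}(H)$ up to level $n_0+1$, because $Z$ lies in $C^0$ at that last level. So (C3) gives $\mathcal Bv\le\theta=u$.

*On $C$ above level $n_0$.* We have $v\le\theta+\mu k$ on $C$ from level $n_0$ on. At level $n_0$ itself, this follows from the choice of $\theta$ on $C^+$ and from (C4) on $C^-\cup C^0$. Maximizer's exits into $H$ have $v\le1-\varepsilon$, which is at most $\theta+\mu k$ at the configuration she leaves. Since $k$ is a supersolution, (C1) gives $\mathcal Bv\le\theta+\mu k$.

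Hence $V\le u$, and $u$ tends to $\theta<1$ along $C$. ∎

**Lemma 6 (Completeness).** If $H\subsetneq H^*$ is saturated, then there is a certificate over $H$.

*Proof (sketch).* Let $\theta$ be the least value of $V_\infty$ outside $H$, and let $C$ be the set where it is attained. Then $V-\theta$ is a vanishing supersolution on $C$, but its signs may be aperiodic. We therefore consider all functions with the same limiting behaviour and take the least sign that any of them achieves at each configuration. These least signs are eventually periodic, and they supply the sets $N_0$ and $D_0$ for Theorem 1. See Appendix A.5. ∎

### 4.4 The algorithm

**Algorithm 1** (configurations of value 1)

```
H ← ∅
loop
    H ← the least saturated superset of H
    if there is a certificate (C, h, Z) over H then
        add to H every class that contains a member of C
    else
        return the complement of Bad(H)
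```

**Theorem 2.** The value-1 problem for OC-SSGs is decidable. The set $\{V=1\}$ is ultimately periodic and can be computed.

*Proof.* By Lemma 5 and because $H^*$ is saturated, $H\subseteq H^*$ throughout. Every certificate enlarges $H$, so the loop ends. By Lemma 6 it ends with $H=H^*$, and by Lemma 3 the output is $\{V=1\}$.

It remains to show that the steps are effective. There are finitely many choices of $C$ satisfying (C1), and of its partition into $C^-,C^0,C^+$. Fix one. Conditions (C2) and (C3)–(C4) are then independent of each other.

For (C2), the unknowns are the bases $\rho_q$ and boundedly many coefficients. To find the eventual sign of a sum $\sum_i\rho_i^{\,n}p_i(n)$, we group equal bases and take the sign of the first non-zero coefficient, in order of growth. So the existence of $h$ with the given signs is a first-order sentence over the real field, which is decidable [Tar51].

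For (C3) and (C4), a set of configurations is a $d$-tuple of subsets of $\mathbb N$. Successors, residues, finiteness and "at all sufficiently high levels" are definable in the monadic second-order theory of $(\mathbb N,+1)$. Hence so are $\mathsf{Bad}(H)$ and the existence of $Z$. That theory is decidable [Büc62].

Finally, by Lemma 2(b), the output is determined by its members below level $2L$. ∎

### Summary of our approach

1. Finite traps are deflated to their best exit. This reduces the problem to finding the classes whose limit value is below 1.
2. The lowest class not yet found belongs to an infinite trap, which can be deflated to a constant plus a vanishing correction.
3. The correction can be chosen regular, so we can decide whether one exists.

## 5 Conclusions

We have shown that value 1 is decidable in one-counter stochastic games. The algorithm never approximates a value. It only compares orders of growth, because moving the deflated bound towards 1 makes constant factors irrelevant.

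The result establishes decidability only. We have not optimized the periods or implemented the algorithm, and the exact complexity for games remains open.

## References

- [AHK07] L. de Alfaro, T. Henzinger, O. Kupferman. Concurrent reachability games. *Theor. Comput. Sci.* 386, 2007.
- [AMNR25] M. Ajdarów, J. Main, P. Novotný, M. Randour. Taming infinity one chunk at a time: Concisely represented strategies in one-counter MDPs. ICALP 2025.
- [BBE10] T. Brázdil, V. Brožek, K. Etessami. One-counter stochastic games. FSTTCS 2010.
- [BBEK13] T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. *Inf. Comput.* 222, 2013.
- [BBEKW10] T. Brázdil, V. Brožek, K. Etessami, A. Kučera, D. Wojtczak. One-counter Markov decision processes. SODA 2010.
- [BBKO11] T. Brázdil, V. Brožek, A. Kučera, J. Obdržálek. Qualitative reachability in stochastic BPA games. *Inf. Comput.* 209, 2011.
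- [BKSV08] N. Berger, N. Kapur, L. Schulman, V. Vazirani. Solvency games. FSTTCS 2008.
- [Bla62] D. Blackwell. Discrete dynamic programming. *Ann. Math. Statist.* 33, 1962.
- [Büc62] J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, 1962.
- [CKMP20] D. Chistikov, S. Kiefer, A. Murawski, D. Purser. The big-O problem for labelled Markov chains and weighted automata. CONCUR 2020.
- [EM79] A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8, 1979.
- [EWY10] K. Etessami, D. Wojtczak, M. Yannakakis. Quasi-birth-death processes, tree-like QBDs, probabilistic 1-counter automata, and pushdown systems. *Perform. Eval.* 67, 2010.
- [EY05] K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. ICALP 2005.
- [GL10] S. Göller, M. Lohrey. Branching-time model checking of one-counter processes. STACS 2010.
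- [GLMOW26] Q. Guilmant, F. Luca, R. Mayr, J. Ouaknine, J. Worrell. On periodic and aperiodic optimal strategies in solvency games. arXiv:2609.19438.
- [Kin61] J. F. C. Kingman. A convexity property of positive matrices. *Quart. J. Math.* 12, 1961.
- [KKKW18] E. Kelmendi, J. Krämer, J. Křetínský, M. Weininger. Value iteration for simple stochastic games: Stopping criterion and learning algorithm. CAV 2018.
- [LS05] B. Lemmens, M. Scheutzow. On the dynamics of sup-norm non-expansive maps. *Ergodic Theory Dynam. Systems* 25, 2005.
- [Nus90] R. Nussbaum. Omega limit sets of nonexpansive maps: Finiteness and cardinality estimates. *Differential Integral Equations* 3, 1990.
- [PB24] J. Piribauer, C. Baier. Positivity-hardness results on Markov decision processes. *TheoretiCS* 3, 2024.
- [Tar51] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. 1951.
- [Vei69] A. Veinott. Discrete dynamic programming with sensitive discount optimality criteria. *Ann. Math. Statist.* 40, 1969.
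- [Zij84] W. Zijm. Generalized eigenvectors and sets of nonnegative matrices. *Linear Algebra Appl.* 59, 1984.

## Appendix A: Proofs

### A.1 Proof of Lemma 2

For $x\in[0,1]^Q$, let $u_x$ be the least function into $[0,1]$ with $u_x(\cdot,0)\ge x$ and $u_x\ge\mathcal Bu_x$ at positive levels. Put $\Phi(x)=u_x(\cdot,1)$.

Above level $n$, the value $V$ coincides with $u_{V(\cdot,n)}$ shifted up by $n$. Indeed, $V$ is at least this function, and substituting the function for $V$ above level $n$ preserves the inequalities that define $V$. Hence $V(\cdot,n+1)=\Phi(V(\cdot,n))$.

(a) The map $\Phi$ is monotone. Since $\min(1,u_x+\varepsilon)$ satisfies the inequalities at positive levels, $\Phi$ is nonexpansive in the maximum norm. Every orbit of such a self-map of a compact subset of $\mathbb R^d$ converges to a periodic orbit [Nus90], whose period is at most $3^d$ [LS05].

(b) For $0<t\le1$, the function $1-t(1-u_x)$ also satisfies these inequalities. So $\Phi(1-t(1-x))\le1-t(1-\Phi(x))$. If $x$ and $y$ equal 1 in the same coordinates, then $y\le1-t(1-x)$ for small $t$. Therefore $\Phi(y)_q=1$ implies $\Phi(x)_q=1$, and conversely by symmetry. The set $\{q:V(q,n)=1\}$ thus determines its successor, so its period and preperiod are at most $2^d$. ∎

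### A.2 Growth in transient systems

Fix a system $S$. For $z\in(0,1)$ and $x\in[0,\infty]^S$, define $T_zx$ like $Tf$, with $z^\delta x_{q'}$ in place of $f(q',n+\delta)$. Let $F(z)$ be the least solution of
$$F=\mathbf 1+T_zF .$$
It is an increasing limit of continuous functions of $z$, and hence lower semicontinuous.

Positional choices $\sigma$ at maximizing states and $\tau$ at minimizing states give a non-negative matrix $M(z)$ and a vector $F^{\sigma,\tau}=\sum_jM^j\mathbf 1$. In each coordinate,
$$F=\min_\tau\max_\sigma F^{\sigma,\tau}.$$
For "$\ge$", take $\tau$ greedy for $F$. For "$\le$", fix $\tau$. The states where all $F^{\sigma,\tau}$ are finite are closed under the remaining moves. Policy iteration on them yields a solution of the equation with $\tau$ fixed, and this solution, extended by $\infty$, dominates $F$.

The term $a_j(z)=(M^j\mathbf 1)_q$ is a non-negative combination of powers of $z$. Hölder's inequality gives
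$$a_j(z^{1-t}y^t)\le a_j(z)^{1-t}a_j(y)^t .\tag{2}$$
Likewise, the spectral radius of each irreducible block of $M(z)$ is log-convex in $\log z$ [Kin61]. It is at most 1 at $z=1$.

Now $F_q^{\sigma,\tau}(z)$ is finite exactly when all blocks reachable from $q$ have radius below 1. So its domain of finiteness is empty or an open interval with right end 1. On that interval it is a rational function whose denominator has degree at most $2|S|$.

Consequently $F_q$ is finite exactly on an interval $(\rho_q,1)$. We call $S$ *transient* if $\rho_q<1$ for all $q$, and we assume this from now on. Immediately to the right of any $\rho\in[\rho_q,1)$, the function $F_q$ agrees with a single rational function. That function has a pole at $\rho$ if $\rho=\rho_q>0$, by lower semicontinuity. It has no pole at $\rho$ if $\rho>\rho_q$.

For a rational function $R$ and $\rho>0$, let $[R]_\rho(n)$ be the residue of $z^{n-1}R(z)$ at $\rho$. It is 0 if $R$ has no pole at $\rho$. If $R\sim c(z-\rho)^{-k-1}$ with $k\ge0$, it is $\rho^n$ times a polynomial of degree $k$, and
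$$[R]_\rho(n)\sim c\,n^k\rho^{\,n-k-1}/k!.\tag{3}$$
The operation is linear, and $[z^\delta R]_\rho(n)=[R]_\rho(n+\delta)$. If $R\ge0$ immediately to the right of $\rho$, then eventually $[R]_\rho\ge0$.

Define $h(q,\cdot)=[F_q]_{\rho_q}$, and $h(q,\cdot)=0$ if $\rho_q=0$. This function is regular, of degree less than $2|S|$, and eventually positive where $\rho_q>0$. Let $T^\circ$ be $T$ with all rules from averaging states to states of smaller rate omitted.

**Lemma 7.** In a transient system:

(a) Eventually $h=T^\circ h$. In particular, $h$ is a subsolution and a near-supersolution.

(b) Every non-negative vanishing subsolution is $O(h)$.

(c) For each $a>0$, there is a regular $\tilde h$, eventually non-negative and with the same orders as $h$, such that eventually $\tilde h\le T^\circ\tilde h$. Moreover, eventually $(1+a/n)\tilde h\le T^\circ\tilde h$ at leaky states of degree at least 1.

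*Proof.* (a) Successors of a maximizing or averaging state $q$ have rate at most $\rho_q$. A minimizing state of rate 0 has a successor of rate 0 or outside $S$. This settles the states of rate 0.

Let $\rho=\rho_q>0$. If $q$ is minimizing, all its successors lie in $S$ and have rate at least $\rho$. To the right of $\rho$, the equation for $F_q$ consists of equalities and inequalities between rational functions, involving only successors of rate at most $\rho$. Apply $[\cdot]_\rho$ to them. The constant 1 and the successors of smaller rate disappear. At maximizing and minimizing states, successors of a different rate are eventually not optimal.

(b) Let $f$ be such a subsolution, with $f\le Tf$ above level $m$. Let $K>0$ bound $f$ at level $m$. We claim that for every $z$,
$$f(q,n)\le Kz^{n-m}F_q(z)\qquad(n\ge m).$$
Otherwise the difference of the two sides has a positive maximum, attained above level $m$. This is impossible, because wherever the right side is finite it strictly exceeds its image under $T$.

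If $\rho_q=0$, then $F_q(z)\le z^{-j}$ for some $j$ and all small $z$. Letting $z\to0$ shows that $f(q,\cdot)$ is eventually 0.

For the other states, increase $m$ and choose $K$ so that $u=K\varphi\circ h$ is a supersolution above level $m$ and dominates $f$ at level $m$. At a minimizing state $q$, the supersolution inequality is witnessed by a rule $\tau(q)$ that is optimal for $F$ immediately to the right of $\rho_q$.

Suppose $f-u$ has a positive maximum, and let $X$ be the finite set where it is attained. Then:

- maximizing positions in $X$ have a successor in $X$;
- minimizing positions in $X$ have their $\tau$-successor in $X$;
- averaging positions in $X$ are not leaky and have all successors in $X$.

These moves do not increase the rate. Let $\rho>0$ be the least rate in $X$, and take $z$ slightly above $\rho$. Among the positions of $X$ with rate $\rho$, choose one that minimizes $z^nF_q(z)$. By the equation for $F$, this quantity exceeds its own minimum by at least $z^n$, a contradiction.

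(c) Fix a rate $\rho>0$ and a point $y\in(\rho,1)$. For $z$ slightly above $\rho$, multiply the weights at leaky states by $\kappa=1-c(z-\rho)$, where $c=2a/\rho$. Let $\tilde F\le F$ be the resulting least solution. We show that, to the right of $\rho$, it is finite at the same states as $F$ and has the same pole orders.

Suppose $\tilde F_q$ is finite, with minimizing choice $\tau$, along a sequence $z\downarrow\rho$. Take any $\sigma$ and any block of the unmodified matrix that is reachable from $q$.

- If the block contains a leaky state, its radius is below 1 at $z=1$, and by continuity it is at most 1 at $\rho$.
- Otherwise the block is unaffected by $\kappa$, so its radius is below 1 along the sequence.

In both cases log-convexity makes its radius below 1 at $y$. Thus $a_j(y)\le K\beta^j$ for some $K$ and some $\beta<1$.

Put $t=c'(z-\rho)$ and $z_+=z^{1-t}y^t$. Choose $c'$ so large that $\beta\kappa^{-1/t}$ tends to a limit below 1. By (2) and the inequality between geometric and arithmetic means,
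$$a_j(z_+)\le\big(\kappa^ja_j(z)\big)^{1-t}\big(K\beta^j\kappa^{-j/t}\big)^t\le\kappa^ja_j(z)+K(\beta\kappa^{-1/t})^j .$$
The $j$-th term of the modified series is at least $\kappa^ja_j(z)$. Summing over $j$ and maximizing over $\sigma$ gives $F_q(z_+)\le\tilde F_q(z)+O(1)$. Since $z_+-\rho=\Theta(z-\rho)$, the claim about $\tilde F$ follows.

For states of rate $\rho$, put $\tilde h(q,\cdot)=[\tilde F_q]_\rho$. Do this for every positive rate, and put $\tilde h=0$ at rate 0. As in (a), eventually $\tilde h=T^\circ\tilde h$ at non-leaky states. At a leaky state,
$$(T_z\tilde F)_q-\tilde F_q=c(z-\rho)(T_z\tilde F)_q-1 .$$
By (3), $T^\circ\tilde h-\tilde h$ is 0 if the degree $k$ is 0, and is asymptotic to $(ck\rho/n)\tilde h$ if $k\ge1$. ∎

### A.3 Growth of gains

The system of gains need not be transient, because the maximizing player may be able to cycle without changing the counter. We handle this by restricting her to strategies that cannot be trapped.

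**Lemma 8.** Let $S$ be a system with a positive vanishing supersolution. There are orders $\omega(q)$ such that:

(a) For every small enough $z>0$, there is an eventually positive regular near-supersolution $g$ of degree less than $2|S|$. Its order at $q$ is $\omega(q)$ if $\omega(q)\ne0$, and $z^n$ otherwise.

(b) Let $f>0$ eventually satisfy $f\ge Tf$, except that at leaky states where $\omega$ has degree at least 1 we only require $(1+a/n)f\ge Tf$, for some constant $a$. Then $f=\Omega(\omega)$.

*Proof.* **States of order 0.** Consider the mean-payoff game with edge weights $\delta$ in which the minimizing player wants a non-negative mean. Her opponent controls the maximizing and averaging states, and leaving $S$ counts as mean 0. By positional determinacy [EM79], $S$ splits into $S_0$ and $S_1$ as follows.

- On $S_0$, a positional minimizing strategy avoids $S_1$ and allows no negative cycle.
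- On $S_1$, a positional strategy of the opponent stays in $S_1$ and allows only negative cycles.

For $q\in S_0$, let $\pi(q)$ be the least weight of a finite path from $q$ within $S_0$ that follows the first strategy. Then $z^{n+\pi(q)}$ satisfies the supersolution inequalities on $S_0$ for every $z\in(0,1)$. Put $\omega=0$ on $S_0$.

From now on, regard $S_1$ as a system. All rules of its minimizing states stay in $S_1$, and it inherits a positive vanishing supersolution $f_0$. Write $S_1^\sigma$ for this system with the maximizing choices fixed to $\sigma$.

Call a non-empty finite set of positions *$\sigma$-closed* if it contains the $\sigma$-successors of its maximizing positions, all successors of its averaging positions, which must be non-leaky, and some successor of each minimizing position. Call $\sigma$ *proper* if there is no $\sigma$-closed set.

The maximizing part of the opponent's strategy above is proper. It also makes $F$ infinite at every state for small $z$, since a negative cycle is always reachable.

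**Proper strategies give transient systems.** Let $f_0\ge Tf_0$ hold above level $m$, and put
$$x_q=\min_{n\ge m}z^{-n}\big(f_0(q,n)+\varepsilon\big)>0 .$$
For small $\varepsilon>0$ and $z<1$ close to 1, the minimum is attained above $m$, because $f_0$ vanishes. Since $f_0+\varepsilon$ is a supersolution, $T_zx\le x$.

Let $\sigma$ be proper and let $\tau$ be greedy for $x$. By Cauchy–Schwarz, $M(\sqrt z)\sqrt x\le\sqrt x$. If a block of $M(\sqrt z)$ had radius 1, Perron–Frobenius would force equality in all its rows, using only entries of the block. Then the block would have no leak, and $z^\delta x_{q'}=x_q$ would hold along all its rules. A non-empty level set of $z^nx_q$ on the block would be $\sigma$-closed. So all radii are below 1, and $S_1^\sigma$ is transient.

Write $F^\sigma$ and $h^\sigma$ for the objects of Appendix A.2 in $S_1^\sigma$.

**Choosing $\sigma$.** Among the proper strategies with all rates positive, fix a vector of rates that is maximal in the componentwise order. Among the proper strategies with this vector, choose $\sigma$ to maximize lexicographically, over increasing rates $\rho$, the function $\sum_{\rho_q=\rho}F_q^\sigma$ immediately to the right of $\rho$.

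We claim that no rule $(q,\delta,q')$ of a maximizing state has $h^\sigma(q',n+\delta)>h^\sigma(q,n)$ eventually. Suppose one does, and switch to it to obtain $\sigma'$. Then $h^\sigma$ is a subsolution of $S_1^{\sigma'}$, and it is strict at $q$.

The strategy $\sigma'$ is proper. Otherwise, shift a $\sigma'$-closed set to high levels and take the subset where $h^\sigma$ is maximal. That subset is $\sigma'$-closed and avoids $q$, so it is $\sigma$-closed.

By Lemma 7(b), $h^\sigma=O(h^{\sigma'})$. By maximality, the two strategies have the same rates. In particular $q$, $q'$ and the $\sigma$-successor of $q$ share one rate $\rho$.

For $z\le\rho$, these three states have infinite value under both strategies. So $F^\sigma(z)$ and $F^{\sigma'}(z)$ solve each other's equations, and they are equal.

For $z$ slightly above $\rho$, (3) shows that the new rule is strictly better for $F^\sigma$. Both vectors are finite on the same states. There we get $F^\sigma-F^{\sigma'}\le M(F^\sigma-F^{\sigma'})$, strictly at $q$, where $M$ is the matrix of $\sigma'$ and a choice $\tau$ optimal for $F^{\sigma'}$. This matrix has radius below 1. Hence $F^\sigma\le F^{\sigma'}$, strictly at $q$, contrary to the choice of $\sigma$. This proves the claim.

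Let $\omega$ be the orders of $h^\sigma$ on $S_1$. For (a), take $g=h^\sigma$ on $S_1$ and $g=z^{n+\pi(q)}$ on $S_0$, with $z$ below all the rates.

For (b), take $\tilde h$ from Lemma 7(c) for $S_1^\sigma$. Choose a level $m$ beyond which all inequalities hold, and $c>0$ with $c\tilde h\le f$ at level $m$. If $c\tilde h-f$ had a positive maximum above level $m$, the finite set where it is attained would be $\sigma$-closed. So $f\ge c\tilde h$ from level $m$ on. ∎

### A.4 Proof of Theorem 1

Write $e^-=\max(-e,0)$. We maintain a set $D\supseteq D_0$, its complement $N=N_0\setminus D$ in $N_0$, and a set of *damped* averaging states. Each damped state has its own constant $\gamma\in(0,1)$. We use two systems.

- The *gain system* is $C$ restricted to $D$.
- The *loss system* is $C$ restricted to $N$, with maximizing and minimizing states exchanged, and with the weights at damped states multiplied by $1-\gamma$.

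The invariants are as follows.

- (I1) Eventually $e>0$ on $D$.
- (I2) $e^-$ is a subsolution of the loss system.
- (I3) For each averaging $q\in D$, either eventually $e\ge0$ at all successors of $q$, or there are orders $o'<o$ with the following properties. We have $e^-=O(o')$ at all successors of $q$, we have $e(q,\cdot)=\Omega(o)$, and every positive supersolution of the gain system is $\Omega(o)$ at $q$.

Call $q$ *risky* if the first alternative of (I3) fails. Risky states are leaky in the gain system.

Initially $D=D_0$ and nothing is damped. The invariants then follow from (H1), (H2) and $e\ge Te$. Note that $e^-$ is eventually 0 outside $N$. Enlarging $D$ preserves (I2). It also preserves (I3) for the old states, since positive supersolutions restrict to positive supersolutions.

**Upper bounds on losses.** By (H3), the maximizing player of $C$ has a positional attractor strategy that leaves $N$ with positive probability within $|C|$ steps, against every opponent. In the loss system, this strategy makes all radii less than 1 at $z=1$, and hence also nearby. So the loss system is transient.

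Let $\lambda(q)$ be its orders, and put $\lambda=0$ outside $N$. Lemma 7(b) gives
$$e^-=O(\lambda).\tag{4}$$
Every successor of an averaging state $q\notin D$ has order at most $\lambda(q)$. This follows from Lemma 7(a) if $q\in N$, and from (H2) otherwise.

**Lower bounds on gains.** Let $T$ now denote the operator of the gain system. On $D$ we eventually have $e\ge Te$ at non-risky states. At risky states,
$$Te\le e+O(o')\le(1+a/n)e$$
for some constant $a$.

For $0<s<1$, the function $e^s$ is a positive vanishing supersolution. At non-risky states this follows from monotonicity and concavity. At a risky state, whose weights into $D$ sum to $p<1$, eventually
$$T(e^s)\le p^{1-s}(1+a/n)^se^s\le e^s .$$
So Lemma 8 applies. It gives orders $\omega$ with $e^s=\Omega(\omega)$ for all $s\in(0,1)$. By Lemmas 8(a) and 4 and by (I3), we have $\omega(q)\ge o>o'$ at each risky state.

Suppose $\omega(q)$ has degree 0 at a risky state. Then $o'$ has strictly smaller rate than $\omega(q)$. Taking $s$ close to 1 shows that $o'=O(e^{1+2\eta})$ for small $\eta$. Inequality (1), with $p<1$ and $y=e+O(o')$, then gives $T(\varphi\circ e)\le\varphi\circ e$ at $q$ eventually.

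At the other risky states, concavity gives $T(\varphi\circ e)\le(1+a/n)\varphi\circ e$. At non-risky states, $\varphi\circ e$ satisfies the supersolution inequality. Lemma 8(b), applied to $\varphi\circ e$, now yields
$$e=\Omega(\omega)\quad\text{on }D.\tag{5}$$

**Updates.** We apply the following steps to states $q\notin D$ for as long as possible, recomputing $\lambda$ and $\omega$ each time.

1. If $q$ is maximizing with some successor in $D$, or minimizing with all successors in $D$, add $q$ to $D$.
2. If $q$ is averaging with a successor $q_1\in D$, and $\lambda(q)=0$ or $\lambda(q)<\omega(q_1)$, add $q$ to $D$.
3. If $q$ is averaging and undamped, with a successor $q_1\in D$ such that $\omega(q_1)=\lambda(q)\ne0$, damp $q$.

Step 1 preserves the invariants because $e$ is a supersolution.

Consider step 2. If $\lambda(q)=0$, then by (4) all successors of $q$ eventually have $e\ge0$, and $q_1$ has $e>0$. So (I1) and (I3) hold at $q$. Otherwise take $o=\omega(q_1)$ and $o'=\lambda(q)$. By (4) and (5), $e(q,\cdot)=\Omega(o)$. A positive supersolution of the new gain system is $\Omega(o)$ at $q_1$, by Lemma 8(b) for the old system, and hence also at $q$.

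Consider step 3. Let $A(n)$ be the weighted sum of $e^-$ over the successors of $(q,n)$. By (4) and (5), the positive contribution of $q_1$ is eventually at least $\gamma A(n)$, for some $\gamma\in(0,1)$. So eventually $e^-(q,n)\le(1-\gamma)A(n)$, which is (I2) at $q$.

Each state is added at most once and damped at most once, so the process stops.

**The function $h$.** Take $g$ from Lemma 8(a) for the gain system, with $z$ below all positive rates of $\lambda$. Take $\ell$ from Lemma 7(c) for the loss system, with $a=1$, and extend it by 0. For a large constant $K$, put
$$h=g\ \text{ on }D,\qquad h=-K\ell\ \text{ outside }D .$$
We check that $h$ is a near-supersolution of $C$. All inequalities are meant eventually.

*States in $D$.* The inequalities for $g$ carry over, since $h\le0$ outside $D$.

*Maximizing states outside $D$.* By step 1, no successor is in $D$. Moreover, $\ell$ at the state is at most $\ell$ at each successor.

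*Minimizing states outside $D$.* If $\ell>0$, some successor has at least as large a value of $\ell$. If $\ell=0$, step 1 provides a successor outside $D$.

*Averaging states $q\notin D$ with $\lambda(q)=0$.* By step 2, no successor is in $D$.

*Averaging states $q\notin D$ with $\lambda(q)\ne0$.* By step 2, no successor has order above $\lambda(q)$. Omit all rules to states of smaller rate. With the original weights $p$, it remains to show
$$K\Big(\sum p\,\ell(q',n+\delta)-\ell(q,n)\Big)\ge\sum p\,g(q',n+\delta),$$
where the sums range over the remaining successors in $N$ and in $D$, respectively. The bracket is non-negative by Lemma 7(c). If the right side is non-zero, there are two cases.

- If it has order $\lambda(q)$, then $q$ is damped by step 3. So the bracket is at least $\gamma\ell(q,n)$.
- Otherwise it has the same rate and a smaller degree. Then $q$ is leaky in the loss system and has degree at least 1. So the bracket is at least $\ell(q,n)/n$.

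In both cases a large $K$ suffices.

Finally, $C^+=D$ and $C^-\subseteq N_0$. The remaining assertions follow from (I1) and step 2. ∎

### A.5 Proof of Lemma 6

**The system $C$.** Let $\theta<1$ be the least value of $V_\infty$ outside $H$. Let $C$ consist of the fine classes outside $H$ with $V_\infty=\theta$.

Since $H$ is saturated, random and Minimizer's members of $C$ have no successor in $H$, and Maximizer's members have a successor outside $H$. The Bellman equations for $V_\infty$ and the minimality of $\theta$ then give (C1).

**Least signs.** Let $\mathcal K$ be the set of real functions $u$ on configurations such that

- $u>0$ on targets and $u\ge\mathcal Bu$ elsewhere;
- $u$ tends to 0 along $C$;
- $\liminf u>0$ along every class outside $C\cup H$.

The set $\mathcal K$ contains $V-\theta$. It is closed under the following operations.

1. Taking the minimum of two members.
2. Multiplying the positive values by $a$ and the negative values by $b$, where $0<a\le b$. This is composition with an increasing concave map.
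3. Replacing $u(c)$ by $\mathcal Bu(c)$ at one non-target configuration.
4. Splicing. Suppose $u,u'\in\mathcal K$ and $u(\cdot,n)\le u'(\cdot,m)$, where $m,n\ge1$ are congruent modulo $L$. Then replace $u(\cdot,n+j)$ by $\min(u(\cdot,n+j),u'(\cdot,m+j))$ for all $j\ge0$.

Let $s(c)\in\{-,0,+\}$ be the least sign of $u(c)$ over $u\in\mathcal K$. By operation 1, a single member attains these signs on any given finite set. By Lemma 3(b), every $u\in\mathcal K$ is non-negative outside $\mathsf{Bad}(H)$. In particular, $s(c)=-$ implies $c\in\mathsf{Bad}(H)$.

Suppose $s(\cdot,m)=s(\cdot,n)$ for congruent $m,n\ge1$, and fix $j\ge0$. Take $u'$ attaining the least signs at levels $m$ and $m+j$, and $u$ attaining them at level $n$. Operation 2 makes $u(\cdot,n)\le u'(\cdot,m)$. Splicing then shows $s(\cdot,n+j)\le s(\cdot,m+j)$, and by symmetry equality holds.

There are only $3^d$ sign vectors. So from some level $n_1\ge L$ on, $s$ is periodic with a period $jL$, where $j\le3^d$. This period divides $L^2$, so $s$ depends only on the fine class from level $n_1$ on. Let $N_0$ and $D_0$ be the members of $C$ with sign $-$ and $+$.

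**Applying Theorem 1.** If (H3) fails for some $X\subseteq N_0$, then $(X,0,\emptyset)$ is a certificate, because the configurations of $X$ lie in $\mathsf{Bad}(H)$ from level $n_1$ on. So assume (H3).

Condition (H2) holds. Indeed, if a random configuration has a successor of sign $-$, operations 2 and 3 give it sign $-$ as well.

Fix $u\in\mathcal K$ attaining the least signs at level $n_1$. For $(q,r)\in C$ define
$$e((q,r),n)=u(q,n+j),\qquad j=(r-n)\bmod L^2 .$$
The offset $j$ is preserved by the rules. At high levels, Minimizer's successors outside $C$ are not optimal for $u$, since $u$ has a positive lower limit there and tends to 0 along $C$. Hence $e$ is a vanishing supersolution of the system $C$. It satisfies (H1) by the definition of $s$. Theorem 1 provides $h$ satisfying (C2).

**The trap $Z$.** Put $Z=Y\cup Y'$, where
$$Y=\{c\notin\mathsf{Bad}(H):u(c)=0\}$$
and $Y'$ consists of the configurations in $C^0$ above level $n_1$. Neither set contains a target.

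The set $Y$ is a trap modulo $\mathsf{Bad}(H)$. This follows from $u\ge\mathcal Bu$, from $u\ge0$ outside $\mathsf{Bad}(H)$, and from the fact that a non-target random configuration outside $\mathsf{Bad}(H)$ has no successor in $\mathsf{Bad}(H)$.

Now take a configuration in $Y'$. By (C1), (C2) and the last assertion of Theorem 1, all its successors lie in $H\cup C^-\cup C^0$ if it is Maximizer's or random. At least one does if it is Minimizer's. Each such successor has level at least $n_1$, and it falls under one of three cases.

- It is in $H$ or in $C^-\subseteq N_0$. Then it belongs to $\mathsf{Bad}(H)$.
- It is in $C^0$ above level $n_1$. Then it belongs to $Y'$.
- It is in $C^0$ at level $n_1$. Since $D_0\subseteq C^+$, its least sign is not $+$. So $u\le0$ there, and it belongs to $Y\cup\mathsf{Bad}(H)$.

This proves (C3).

The first two parts of (C4) follow from $C^-\subseteq N_0$ and the definition of $Y'$. For the third, consider a configuration of $Y$ at a high level. It is not in $H$ or $N_0$, because it is outside $\mathsf{Bad}(H)$. It is not in $C^+$ or outside $C\cup H$, because $u$ is eventually positive there. Hence it lies in $C^0$, and $(C,h,Z)$ is a certificate. ∎
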